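\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{2em}%
  \setlength{\leftmargin}{2.5em}\setlength{\itemsep}{1pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}
\newenvironment{notation}{\begin{list}{}{\setlength{\labelwidth}{3.5em}%
  \setlength{\labelsep}{1em}\setlength{\leftmargin}{4.5em}%
  \setlength{\itemsep}{1pt}}}{\end{list}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQbar}{\bar{\QQ}}
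\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\eps}{\epsilon}
\newcommand{\lhat}{\hat\lambda}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\lift}[1]{\langle #1\rangle}

\begin{document}

\title[$p$-adic limits of division polynomials]{$p$-adic limits of division
polynomials and elliptic divisibility sequences at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman conjectured that for every elliptic divisibility sequence $(W_n)$
and every prime $p$ there is an exponent $N$ such that each subsequence
$(W_{mp^{kN}})_{k\ge0}$ converges in $\ZZ_p$ to an algebraic number. We prove
the conjecture, with an exponent that depends only on $p$. The main step is a
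limit theorem for division polynomials that makes no assumption on the prime
or on the reduction, and that holds on all abelian varieties. For elliptic
curves we find exactly which exponents work. We also show that the limit is
algebraic whenever the indices tend to a rational number, and that this fails
when they tend to an algebraic irrational number.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a prime $p$, an elliptic curve
\begin{equation}\label{eq:weier}
  E:y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
over a finite extension $K$ of $\QQ_p$, and a point $P\ne\Ocal$ in $E(K)$.
Write $\QQ(E)$ for the field generated by the $a_i$, and put $z=-x/y$. The
division polynomial $F_n$ is the function with divisor
$[n]^*(\Ocal)-n^2(\Ocal)$ and leading term $nz^{1-n^2}$ at $\Ocal$. Suppose
that $p\ge3$, that the equation has good ordinary reduction, and that $P$ is
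not in the formal group. Silverman \cite[Theorem~12]{Sil} proved that there is
then a power $q$ of $p$ for which all of the limits
\[
  \lim_{k\to\infty}F_{mq^k}(P),\qquad m\ge1,
\]
exist and are algebraic over $\QQ(E)$.

His application was to \emph{elliptic divisibility sequences} (EDS). These are
the sequences of integers $\Wcal=(W_n)_{n\ge0}$ such that $W_m\mid W_n$
whenever $m\mid n$, and such that
\begin{equation}\label{eq:eds}
  W_{m+n}W_{m-n}=W_{m+1}W_{m-1}W_n^2-W_{n+1}W_{n-1}W_m^2
  \qquad(m\ge n\ge1).
\end{equation}
By work of Ward \cite{Ward}, an EDS is either of an elementary kind or has the
form $W_n=F_n(P)$ for a rational point on an elliptic curve over $\QQ$.

\begin{conjecture}[{Silverman \cite[Conjectures~5 and~19]{Sil}}]
For every EDS and every prime $p$ there is an $N\ge1$ such that, for all
$m\ge1$, the sequence $(W_{mp^{kN}})_{k\ge0}$ converges in $\ZZ_p$ and its
limit is algebraic over $\QQ$.
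\end{conjecture}

For sequences attached to points of infinite order, Silverman proved this for
a set of primes of density $1$, or of density $\frac12$ when $E$ has complex
multiplication. The restriction comes from his use of the Mazur--Tate
$\sigma$-function \cite{MT}. In the addendum \cite{SilAdd} he observed that
congruences of Ayad \cite{Ayad} give convergence at all but finitely many
primes. The strongest result that we know of is due to Katagiri and Kobayashi
\cite{KK}. They treat good reduction, ordinary or supersingular, at primes
$p\ge5$, express the limits in terms of Mumford's algebraic $\sigma$-function,
and deduce the conjecture for nonsingular sequences at such primes. They also
note that the limits in \cite{SilAdd} are algebraic. For the convergence of
some related sequences, see Gezer and Bizim \cite{GB1,GB2}.

We prove the conjecture in full. In particular we allow $p=2$ and $p=3$, all
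types of bad reduction, points that reduce to the singular point, and
sequences that come from no elliptic curve. Here are our three main results in
their simplest form. The general statements are Theorems~\ref{thm:interp},
\ref{thm:limit}, \ref{thm:trans} and~\ref{thm:eds}. We write $o_p(\rho)$ for
the multiplicative order of $p$ modulo $\rho$.

\begin{theorem}\label{thm:A}
Let $p$ be any prime, and put
\[
  N_p=(p-1)\cdot\lcm\{o_p(\rho):1\le\rho\le3p,\ p\nmid\rho\}.
\]
Then for every EDS and every $m\ge1$, the limit
$\lim_{k\to\infty}W_{mp^{kN_p}}$ exists in $\ZZ_p$ and is algebraic over $\QQ$.
\end{theorem}

So one exponent serves for all sequences, which is more than was conjectured.
For instance $N_2=4$, and this value cannot be lowered
(Example~\ref{ex:37}). We do not claim that $N_p$ is the least uniform
exponent when $p$ is odd. For an individual point on an elliptic curve, the
next theorem gives the exact answer. In it, $T$ is the \emph{Teichm\"uller
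component} of $P$, that is, the unique torsion point of order prime to $p$ for
which $p^k(P-T)\to\Ocal$.

\begin{theorem}\label{thm:B}
Let $p$ be any prime, let $E/\QQ_p$ be given by any Weierstrass equation, and
let $P\ne\Ocal$ be a point of $E(\QQ_p)$. Suppose that $(F_n(P))_{n\ge1}$ is
bounded, as it is whenever the equation and the point are integral.
\begin{parts}
\Part{(a)} There is a power $q>1$ of $p$ such that for every $m\ge1$, the limit
$G_m=\lim_{k\to\infty}F_{mq^k}(P)$ exists and is algebraic over $\QQ(E)$.
\Part{(b)} If $F_n(P)\to0$ or $T=\Ocal$, then every $q$ works and all $G_m$
vanish. Otherwise $q$ works if and only if
\[
  qT=T\quad\text{and}\quad F_q(T)\in p^{\ZZ}(1+p\ZZ_p),
\]
and then $G_m=G_1^{m^2}F_m(T)$ and $G_1^{q^2-1}F_q(T)=1$.
\end{parts}
\end{theorem}

The boundedness assumption is only a normalization. For an arbitrary point,
multiplying $F_n(P)$ by $\gamma^{n^2}$ for a suitable $\gamma$ gives a bounded
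sequence that does not tend to $0$, and our general theorem applies to that
sequence.

The indices $mq^k$ tend to $0$ in $\ZZ_p$. Our third result describes what
happens when the indices have some other limit.

\begin{theorem}\label{thm:C}
Let $\Wcal$ be an EDS and let $p$ be a prime. If $p$ divides both $W_3$ and
$W_4$, then $W_n\to0$ in $\ZZ_p$. Otherwise there is an integer $M$ prime to
$p$ with the following property. Let $n_k\ge2$ be integers that lie in one
class modulo $M$ and converge to $\beta\in\ZZ_p$. Then $W_{n_k}$ converges in
$\ZZ_p$, and:
\begin{parts}
\Part{(a)} If $\beta$ is rational, then $\lim W_{n_k}$ is algebraic.
\Part{(b)} If $\beta$ is algebraic and irrational, and $\Wcal$ comes from a
point of infinite order on an elliptic curve, then at least one of
$\lim W_{n_k-1}$, $\lim W_{n_k}$, $\lim W_{n_k+1}$ is transcendental.
\end{parts}
\end{theorem}

The proofs use no analytic $\sigma$-function and no integral model, except
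that the bound $3p$ in Theorem~\ref{thm:A} comes from the reduction of $E$. We
lift $P$ to a point $\xi$ of a $\GG_m$-bundle over $E$. Multiplication by $n$
lifts to this bundle, and $F_n(P)$ is a coordinate of the $n$th multiple
$\xi_n$ of $\xi$. We show that $\xi_n$ is a $p$-adically continuous function
of $n$ on each class modulo some $M$. If $n$ tends to a rational number, then
the limit of $\xi_n$ is a division point of an integer multiple of $\xi$, and
so it is algebraic. The argument works equally well on any abelian variety
over any nonarchimedean local field, and we give it in that generality.

This way of looking at theta functions goes back to Mumford \cite{Mum} and
Breen \cite{Breen}, and its link with division polynomials is developed in
Robert's cubical arithmetic \cite{Robert}. For elliptic curves over $\QQ$, the
continuity is a form of the periodicity modulo prime powers that Ayad
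\cite{Ayad} proved when $p$ is odd and $P$ reduces to a nonsingular point of
order at least $3$.

\section{Sequences with a continuous second difference}

The following notation is used throughout.

\begin{notation}
\item[$K$] a nonarchimedean local field of residue characteristic $p$.
\item[$v,\ \gp$] the valuation of $K$, with $v(K^*)=\ZZ$, and its maximal ideal.
\item[$U_j$] the group $1+\gp^j$, for $j\ge1$.
\item[$\ZZ_{p,M}$] the compact ring $\ZZ_p\times\ZZ/M\ZZ$, where $p\nmid M$.
The positive integers, embedded diagonally, are dense in it.
\item[$\nu_p$] the component in $\ZZ_p$ of an element $\nu\in\ZZ_{p,M}$.
\item[$\eps$] the element $(0,1)$ of $\ZZ_{p,M}$.
\end{notation}

We call $\nu$ \emph{rational} if $\nu_p\in\QQ$. If $\nu_p=a/c$, then
$Mc\nu=Ma$. Thus a rational $\nu$ has a positive multiple in $\ZZ$, and
$M\nu=0$ if $\nu_p=0$.

A compact abelian group with an open pro-$p$ subgroup is the product of a
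pro-$p$ group and a finite group of order prime to $p$. This applies to the
units of $K$, and to $A(K)$ for any abelian variety $A$. The component $T$ of
an element $P$ in the finite factor is its \emph{Teichm\"uller component}. The
order $r$ of $T$ divides the order of $P$ modulo any open pro-$p$ subgroup. If
$r\mid M$, then $n\mapsto nP$ extends to a continuous homomorphism
$\nu\mapsto\nu P$ on $\ZZ_{p,M}$, and $\eps P=T$.

\begin{lemma}\label{lem:diff}
Let $p\nmid r$, let $f:\ZZ_{p,r}\to K^*$ be continuous, and let
$(u_n)_{n\in\ZZ}$ be a sequence in $K^*$ satisfying
\[
  u_{n+1}u_{n-1}=f(n)u_n^2\qquad\text{for all $n\in\ZZ$.}
\]
\begin{parts}
\Part{(a)} There are $\lambda,\mu\in\QQ$ such that
$v(u_n)-\lambda n^2-\mu n$ is periodic.
\Part{(b)} If $v(u_n)$ is bounded, then $n\mapsto u_n$ extends to a continuous
map $\ZZ_{p,M}\to K^*$ for some multiple $M$ of $r$ prime to $p$.
\end{parts}
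\end{lemma}

\begin{proof}
For each $j$, the function $f\bmod U_j$ is locally constant, so on $\ZZ$ it
has a period of the form $rp^i$.

(a) Let $2\lambda$ be the mean of the periodic sequence $v(f(n))$. The second
difference of $v(u_n)-\lambda n^2$ is periodic with mean zero, so its first
difference is periodic. Take $\mu$ to be the mean of that first difference.

(b) Let $h_1$ be a period of $f\bmod U_1$. The triples
$(n\bmod h_1,\,u_nU_1,\,u_{n+1}U_1)$ lie in a finite set, and each determines
both its successor and its predecessor. Hence $u_n\bmod U_1$ is periodic. We
may write a period as $Mp^i$ with $r\mid M$ and $p\nmid M$.

Now fix $j$, and let $h$ be a common period of $u_n\bmod U_1$ and
$f\bmod U_j$ such that $h/M$ is a power of $p$. The classes
$w_n=u_{n+h}/u_n$ lie in the finite $p$-group $U_1/U_j$ and satisfy
$w_{n+1}w_{n-1}=w_n^2$. So $w_n=ab^n$ for some $a,b\in U_1/U_j$, and
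\[
  u_{n+th}/u_n=w_nw_{n+h}\cdots w_{n+(t-1)h}
  =a^tb^{\,tn+ht(t-1)/2}\quad\text{in $U_1/U_j$.}
\]
This is trivial for $t=p\cdot\#(U_1/U_j)$. Thus for every $j$, the sequence
$u_n\bmod U_j$ has a period equal to $M$ times a power of $p$. In other words
$n\mapsto u_n$ is uniformly continuous for the topology of $\ZZ_{p,M}$. It
extends because $K^*$ is complete.
\end{proof}

\section{Division polynomials on abelian varieties}\label{sec:divpoly}

In this section everything is defined over an arbitrary field $K_0$.

\begin{notation}
\item[$A$] an abelian variety, with origin $\Ocal$.
\item[$\Lcal$] a line bundle on $A$ with $[-1]^*\Lcal\cong\Lcal$. Its fiber at
$Q$ is $\Lcal_Q$.
\item[$e$] a nonzero vector in $\Lcal_\Ocal$.
\item[$X$] the total space of $\Lcal$ with the zero section removed.
\item[$s,\ D$] a nonzero global section of $\Lcal$, and its divisor.
\end{notation}

By the theorem of the cube \cite[\S6, Corollaries~2 and~3]{Mum}, there are
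isomorphisms of line bundles on $A$ and on $A\times A$, which we write
fiberwise as
\[
  \Lcal_Q^{\otimes n^2}\longrightarrow\Lcal_{nQ}\quad(n\in\ZZ),\qquad
  \Pi:\Lcal_Q^{\otimes2}\otimes\Lcal_{Q'}^{\otimes2}\longrightarrow
  \Lcal_{Q+Q'}\otimes\Lcal_{Q-Q'}.
\]
We scale them so that at the origin they send tensor powers of $e$ to tensor
powers of $e$. For $\xi\in X$, let $\lift n\xi$ be the image of
$\xi^{\otimes n^2}$ under the first one. Then $\lift n:X\to X$ is a morphism
that covers $[n]$, fixes $e$, and satisfies
\[
  \lift n(c\xi)=c^{n^2}\lift n\xi\qquad\text{for $c\in\GG_m$.}
\]
In particular $\lift0$ is the constant map $e$, and $\lift n$ has finite
fibers for $n\ne0$.

\begin{lemma}\label{lem:rigid}
Write $\xi_n=\lift n\xi$. For all $m,n\in\ZZ$ and $\xi\in X$,
\[
  \lift m\xi_n=\xi_{mn}\qquad\text{and}\qquad
  \Pi(\xi_n^{\otimes2}\otimes\xi^{\otimes2})=\xi_{n+1}\otimes\xi_{n-1}.
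\]
\end{lemma}

\begin{proof}
In each identity the two sides lie in the same line and are homogeneous in
$\xi$ of the same degree, namely $m^2n^2$ or $2n^2+2$. Their ratio is
therefore a morphism $A\to\GG_m$, hence constant. Taking $\xi=e$ shows that it
is $1$.
\end{proof}

\begin{definition}
Let $\sigma$ be the regular function on $X$ given by $s(Q)=\sigma(\xi)\xi$ for
$\xi$ above $Q$. The \emph{$n$th division polynomial} of $(A,\Lcal,e,s)$ is
the function
\[
  F_n(Q)=\sigma\bigl(\lift n s(Q)\bigr),\qquad Q\notin D.
\]
\end{definition}

For $n\ne0$ the divisor of $F_n$ is $[n]^*D-n^2D$. Since
$\sigma(c\xi)=c^{-1}\sigma(\xi)$, we obtain an algebraic version of the
familiar functional equation of $\sigma$-functions:
\begin{equation}\label{eq:sigma}
  \sigma(\lift n\xi)=\sigma(\xi)^{n^2}F_n(Q)
  \qquad\text{for $\xi$ above a point $Q\notin D$.}
\end{equation}

\begin{example}\label{ex:elliptic}
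Let $A=E$ be given by \eqref{eq:weier}, let $\Lcal$ be the line bundle of the
divisor $D=(\Ocal)$, and let $s=1$. The function $z^{-1}$ generates $\Lcal$
near $\Ocal$, and we take $e$ to be its value there. Then
$z^{n^2}F_n/(z\circ[n])$ has the value $1$ at $\Ocal$, so $F_n$ is the
function of the introduction. If $\psi_n\in\ZZ[a_1,\dots,a_6,x,y]$ is the
classical division polynomial \cite[Exercise~3.7]{AEC}, then
\[
  F_n(Q)=(-1)^{n+1}\psi_n(Q)=\psi_n(-Q).
\]
We will need the standard formula
\begin{equation}\label{eq:x}
  x(Q)-x(nQ)=F_{n+1}(Q)F_{n-1}(Q)/F_n(Q)^2\qquad(nQ\ne\Ocal).
\end{equation}
\end{example}

For the theta divisor of a hyperelliptic Jacobian one obtains, up to
normalization, the division polynomials studied in \cite{Uchida}.

\section{$p$-adic interpolation of division polynomials}\label{sec:interp}

We keep the notation of Section~\ref{sec:divpoly} and suppose that
$K_0\subset K$.

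\begin{theorem}\label{thm:interp}
Let $P\in A(K)$ be a point not on $D$, and let $r$ be the order of its
Teichm\"uller component.
\begin{parts}
\Part{(a)} There is a unique $\lambda(P)\in\QQ$ such that the sequence
$v(F_n(P))+\lambda(P)n^2$, $n\ge1$, is bounded below and does not tend to
$+\infty$. In particular, $F_n(P)\to0$ if $\lambda(P)<0$, and $F_n(P)$ is
unbounded if $\lambda(P)>0$.
\Part{(b)} Let $\gamma\in K^*$ satisfy $v(\gamma)=\lambda(P)$. For some
multiple $M$ of $r$ prime to $p$, the map $n\mapsto\gamma^{n^2}F_n(P)$ extends
to a continuous function
\[
  \Phi:\ZZ_{p,M}\longrightarrow K.
\]
We have $\Phi(\nu)=0$ if and only if $\nu P\in D$.
\Part{(c)} If $\nu_p=0$, then $\Phi(\nu)$ is algebraic over $K_0$. If $\nu$ is
rational, then $\Phi(\nu)$ is algebraic over $K_0(P,\gamma)$.
\Part{(d)} Let $q>1$ be a power of $p$ with $q\equiv1\pmod M$. Then for every
$m\ge1$,
\[
  \lim_{k\to\infty}\gamma^{(mq^k)^2}F_{mq^k}(P)=\Phi(m\eps),
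\]
and this number is algebraic over $K_0$.
\end{parts}
\end{theorem}

\begin{remark}
If $(F_n(P))$ is bounded and does not tend to $0$, then $\lambda(P)=0$ and we
may take $\gamma=1$. In general a suitable $\gamma$ exists in a finite
extension of $K$. The number $\lambda(P)$ is a N\'eron local height, and
results of the type~(a) are known; see \cite{CH,Stange} for elliptic curves
and \cite{dJM} for hyperelliptic Jacobians.
\end{remark}

\begin{proof}
The space $A(K)$ is compact and totally disconnected, so it is a finite
disjoint union of open sets on each of which $\Lcal$ has a nowhere vanishing
section. Hence there is a continuous section
\[
  \tau:A(K)\longrightarrow X(K).
\]
The function $g=\sigma\circ\tau$ is continuous on $A(K)$ and vanishes exactly
on $D$.

For the moment let $\gamma\in K^*$ be arbitrary. Put $\xi=\gamma^{-1}s(P)$, so
that $\sigma(\xi)=\gamma$, and define $u_n\in K^*$ by $\xi_n=u_n\tau(nP)$. By
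\eqref{eq:sigma},
\begin{equation}\label{eq:gu}
  \gamma^{n^2}F_n(P)=\sigma(\xi_n)=g(nP)/u_n.
\end{equation}
Define continuous functions $f,c:A(K)\to K^*$ by
\begin{align*}
  \Pi\bigl(\tau(Q)^{\otimes2}\otimes\xi^{\otimes2}\bigr)
    &=f(Q)\,\tau(Q+P)\otimes\tau(Q-P),\\
  \lift{-1}\tau(Q)&=c(Q)\,\tau(-Q).
\end{align*}
Lemma~\ref{lem:rigid} gives
\[
  u_{n+1}u_{n-1}=f(nP)u_n^2\qquad\text{and}\qquad u_{-n}=c(nP)u_n.
\]
The first relation allows us to apply Lemma~\ref{lem:diff}. The second shows
that $v(u_{-n})-v(u_n)$ is bounded, so the coefficient $\mu$ in
Lemma~\ref{lem:diff}(a) is zero.

(a) Take $\gamma=1$. We have just seen that $v(u_n)=\lambda n^2+O(1)$ for some
$\lambda\in\QQ$, so
\[
  v(F_n(P))+\lambda n^2=v(g(nP))+O(1).
\]
This is bounded below because $g$ is bounded. It does not tend to $+\infty$,
because $g(P)\ne0$ and $nP$ returns infinitely often to every neighborhood of
$P$. Uniqueness is clear.

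(b) Changing $\gamma$ from $1$ to an element of valuation $\lambda(P)$
multiplies $u_n$ by $\gamma^{-n^2}$ and makes $v(u_n)$ bounded. By
Lemma~\ref{lem:diff}(b), the sequence $u_n$ extends to a continuous map
$\nu\mapsto u_\nu\in K^*$ on some $\ZZ_{p,M}$. We set
\[
  \xi_\nu=u_\nu\tau(\nu P)\in X(K),\qquad
  \Phi(\nu)=\sigma(\xi_\nu)=g(\nu P)/u_\nu.
\]
In view of \eqref{eq:gu}, this proves~(b).

(c) By Lemma~\ref{lem:rigid} and continuity,
\begin{equation}\label{eq:division}
  \lift b\xi_\nu=\xi_{b\nu}\qquad\text{for all $b\in\ZZ$ and
  $\nu\in\ZZ_{p,M}$.}
\end{equation}
If $\nu$ is rational, choose $b\ge1$ with $b\nu=a\in\ZZ$. Then $\xi_\nu$ lies
in the finite fiber of $\lift b$ over $\xi_a$, and $\xi_a$ is defined over
$K_0(P,\gamma)$. If $\nu_p=0$, we can take $a=0$, and $\xi_0=e$ is defined
over $K_0$. So $\xi_\nu$ is algebraic over the stated field. The same is true
of $\sigma(\xi_\nu)$, since $\sigma$ is a regular function defined over $K_0$.

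(d) The integers $mq^k$ converge to $m\eps$ in $\ZZ_{p,M}$.
\end{proof}

\section{The limits on an elliptic curve}\label{sec:limit}

In this section and the next, $K$ is a finite extension of $\QQ_p$, the curve
$E/K$ is given by an arbitrary equation \eqref{eq:weier}, and we apply
Theorem~\ref{thm:interp} to Example~\ref{ex:elliptic} with $K_0=\QQ(E)$. Let
$P\ne\Ocal$ be a point of $E(K)$ whose Teichm\"uller component $T$ has order
$r$. Let $\gamma\in K^*$ have valuation $\lambda(P)$, and put
\[
  V_n=\gamma^{n^2}F_n(P),\qquad G_m=\Phi(m\eps).
\]
We write $\log_E:E(K)\to K$ for the logarithm, normalized by
$\log_E=z+O(z^2)$ near $\Ocal$. A power $q>1$ of $p$ is \emph{admissible} if
$(V_{mq^k})_{k\ge0}$ converges for every $m\ge1$.

\begin{theorem}\label{thm:limit}
\leavevmode
\begin{parts}
\Part{(a)} The number $G_m$ is algebraic over $\QQ(E)$, and it is zero if and
only if $r\mid m$. If $r\ge2$, then $G_m=G_1^{m^2}F_m(T)$.
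\Part{(b)} If $q$ is admissible, then $V_{mq^k}\to G_m$. If $r=1$, then every
$q$ is admissible. If $r\ge2$, then $q$ is admissible if and only if
\[
  qT=T\quad\text{and}\quad G_1^{q^2-1}F_q(T)=1.
\]
\Part{(c)} Let $K=\QQ_p$ and $r\ge2$. Then $q$ is admissible if and only if
$qT=T$ and $F_q(T)\in p^{\ZZ}(1+p\ZZ_p)$. This holds for
$q=p^{(p-1)o_p(r)}$.
\Part{(d)} If $q$ is admissible and $m$ is fixed, then
$|V_{mq^k}-G_m|=O(|q|^k)$. This rate cannot be improved in general, since for
$r\mid m$ and large $k$ we have $|V_{mq^k}|=|mq^k\log_E(P)|$.
\end{parts}
\end{theorem}

\begin{proof}
(a) The first sentence is part of Theorem~\ref{thm:interp}. If $r\nmid n$,
then applying \eqref{eq:sigma} and \eqref{eq:division} to $\xi_{n\eps}$ gives
\begin{equation}\label{eq:Gmn}
  G_{mn}=G_n^{m^2}F_m(nT).
\end{equation}
The case $n=1$ completes~(a).

(b) The function $\Phi$ is uniformly continuous and $mq^k(1-\eps)\to0$, so
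$V_{mq^k}-G_{mq^k}\to0$. Since $G_n$ depends only on $n$ modulo $M$, the
sequence $(G_{mq^k})_{k\ge0}$ is purely periodic, and it converges only if it
is constant. Thus $q$ is admissible if and only if
\begin{equation}\label{eq:adm}
  G_{mq}=G_m\qquad\text{for all $m\ge1$,}
\end{equation}
and then the limit is $G_m$. For $r=1$ both sides of \eqref{eq:adm} vanish.

Let $r\ge2$. By \eqref{eq:Gmn}, condition \eqref{eq:adm} holds if and only if
$G_q=G_1$ and $F_m(qT)=F_m(T)$ for all $m\ge1$. We claim that the latter
condition forces $qT=T$. Together with \eqref{eq:x} it gives
\[
  x(qT)-x(mqT)=x(T)-x(mT)\qquad\text{for $1\le m\le r-1$.}
\]
We sum over $m$. Since $T$ and $qT$ generate the same group, the result is
$(r-1)x(qT)=(r-1)x(T)$, so $qT=\pm T$. If $qT=-T$, then
$F_2(T)=F_2(-T)=-F_2(T)$, so $2T=\Ocal$ and again $qT=T$. This proves the
claim. Finally, $G_q=G_1$ says that $G_1^{q^2-1}F_q(T)=1$.

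(c) Suppose that $qT=T$, and put $\zeta=G_q/G_1=G_1^{q^2-1}F_q(T)$. By
\eqref{eq:Gmn} and induction,
\[
  G_{q^j}/G_1=\zeta^{1+q^2+\dots+q^{2j-2}}\qquad(j\ge1).
\]
The left side is $1$ when $q^j\equiv1\pmod M$, and the exponent is prime to
$p$. So $\zeta\in\QQ_p$ is a root of unity of order prime to $p$, whence
$\zeta^{p-1}=1$. Therefore $\zeta=1$ if and only if
$\zeta\in p^\ZZ(1+p\ZZ_p)$. This subgroup has index $p-1$ in $\QQ_p^*$, so it
contains $G_1^{q^2-1}$, and the criterion follows from~(b). The displayed
formula now reads $G_{q^j}/G_1=\zeta^j$. Hence $q^{p-1}$ is admissible
whenever $qT=T$, and we may take $q=p^{o_p(r)}$.

(d) First let $r\mid m$. If $r\mid j$, then $\xi_{j\eps}=ue$ for some
$u\in K^*$, and $u^{M^2}=1$ by \eqref{eq:division}. Choose the section $\tau$
to be $z^{-1}$ near $\Ocal$, so that $g=z$ there. For $n=mq^k$ with $k$ large,
we then have $|u_n|=1$, and \eqref{eq:gu} gives
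$|V_n|=|z(nP)|=|n\log_E(P)|$.

Now let $r\nmid m$. We have $q^kP=T+q^k(P-T)$, and
$|z(q^k(P-T))|=O(|q|^k)$. So for each fixed $n$,
\begin{equation}\label{eq:close}
  |F_n(q^kP)-F_n(T)|=O(|q|^k).
\end{equation}
Put $w_k=V_{q^k}/G_1$, so that $w_k\to1$. From \eqref{eq:sigma} and~(b),
\[
  w_{k+1}=w_k^{q^2}\,F_q(q^kP)/F_q(T).
\]
For $w$ close to $1$ we have $|w^{q^2}-1|=|q|^2|w-1|$. Hence
$\delta_k=|w_k-1|/|q|^k$ satisfies $\delta_{k+1}\le\max(|q|\delta_k,C)$ for
large $k$ and some constant $C$, and so $\delta_k$ is bounded. The estimate
follows from $V_{mq^k}=V_{q^k}^{m^2}F_m(q^kP)$ and \eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Boundedness means that $\lambda(P)\le0$, and $F_n(P)\to0$ exactly when
$\lambda(P)<0$. If $\lambda(P)=0$, apply Theorem~\ref{thm:limit} with
$\gamma=1$.
\end{proof}

\section{Transcendental limits}

We show next that Theorem~\ref{thm:interp}(c) does not extend to irrational
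algebraic values of $\nu_p$. We fix embeddings of $K$ and $\QQbar$ in $\CC_p$,
and we use the $p$-adic analytic subgroup theorem of Matev \cite{Matev} and
Fuchs--Pham \cite[Theorem~2.2]{FP}.

\begin{theorem}[Matev, Fuchs--Pham]\label{thm:ast}
Let $\Gcal$ be a commutative algebraic group over $\QQbar$, and let $\gv$ be a
$\QQbar$-subspace of $\Lie\Gcal$. Let $\theta\in\Gcal(\QQbar)$ lie in a
compact subgroup of $\Gcal(\CC_p)$ and satisfy
$0\ne\log_\Gcal(\theta)\in\gv\otimes\CC_p$. Then $\theta$ lies in an algebraic
subgroup $H$ of $\Gcal$, defined over $\QQbar$, with $\Lie H\subset\gv$.
\end{theorem}

\begin{theorem}\label{thm:trans}
In the setting of Section~\ref{sec:limit}, suppose that $E$, $P$ and $\gamma$
are defined over $\QQbar$ and that $P$ has infinite order. Let
$\nu\in\ZZ_{p,M}$ be such that $\nu_p$ is algebraic. Then $\Phi(\nu-1)$,
$\Phi(\nu)$ and $\Phi(\nu+1)$ are all algebraic if and only if $\nu_p\in\QQ$.
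\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:interp}(c). For the other, suppose that the
three values are algebraic and that $\beta=\nu_p$ is irrational. Since
$\log_E(\nu P)=\beta\log_E(P)$ and $\log_E(P)\ne0$, neither $\nu P$ nor
$(\nu+1)P$ is $\Ocal$. By \eqref{eq:x} and continuity,
\[
  \gamma^2\bigl(x(P)-x(\nu P)\bigr)=\Phi(\nu+1)\Phi(\nu-1)/\Phi(\nu)^2.
\]
So $\nu P$ is an algebraic point. Hence so are $\xi_\nu=s(\nu P)/\Phi(\nu)$
and, in the same way, $\xi_{\nu+1}$.

Let $\Lcal'$ be the line bundle with fibers
$\Lcal'_Q=\Lcal_{Q+P}\otimes\Lcal_Q^{-1}$, whose divisor class is
$(-P)-(\Ocal)$. Let $Y$ be its total space with the zero section removed. For
$\mu\in\ZZ_{p,M}$, put
\[
  \theta_\mu=\xi_{\mu+1}\otimes\xi_\mu^{-1}\in Y(K).
\]
This point lies above $\mu P$, and $\theta_0,\theta_1,\theta_\nu$ are
algebraic. Since $\Lcal'$ has degree $0$, the variety $Y$ is a commutative
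algebraic group with origin $\theta_0$. It is an extension of $E$ by $\GG_m$,
and the subgroup $\GG_m$ acts by scalar multiplication
\cite[Chapter~VII, no.~16]{Serre}.

The map $\Pi(\,\cdot\otimes\xi^{\otimes2})$ is an isomorphism
$\Lcal_Q^{\otimes2}\to\Lcal_{Q+P}\otimes\Lcal_{Q-P}$, or equivalently an
isomorphism $\Lcal'_{Q-P}\to\Lcal'_Q$. It therefore defines an automorphism of
the variety $Y$ that commutes with $\GG_m$ and covers translation by $P$. By
Lemma~\ref{lem:rigid}, it sends $\theta_{n-1}$ to $\theta_n$ for all
$n\in\ZZ$. It differs from translation by $\theta_1$ by a morphism
$E\to\GG_m$, which is constant, and the two maps agree at $\theta_0$. So they
are equal, and $\theta_n=n\theta_1$. Thus $\mu\mapsto\theta_\mu$ is a
continuous homomorphism on $\ZZ_{p,M}$, and
\[
  \log_Y(\theta_\nu)=\beta\log_Y(\theta_1)\ne0.
\]

We claim that $\theta_1$ generates a Zariski dense subgroup of $Y$. The
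closure $Z$ of that subgroup maps onto $E$. If $Z\ne Y$, then $Z\cap\GG_m$ is
finite, say of order $j$. The map $\theta\mapsto\theta^{\otimes j}$ on $Z$
then descends to a nowhere vanishing section of $(\Lcal')^{\otimes j}$ over
$E$. This gives $jP=\Ocal$, which is false.

We apply Theorem~\ref{thm:ast} to the point $(\theta_1,\theta_\nu)$ of
$Y\times Y$ and the plane $\gv=\{(w,\beta w):w\in\Lie Y\}$. By the claim, the
resulting group $H$ projects onto the first factor $Y$. So $\dim H\ge2$ and
$\Lie H=\gv$. Then $H\cap(\GG_m\times\GG_m)$ is an algebraic subgroup of
$\GG_m^2$ whose Lie algebra is the line of slope $\beta$. Such a line has
rational slope, and this contradiction proves the theorem.
\end{proof}

We do not know whether $\Phi(\nu)$ itself is always transcendental when
$\nu_p$ is algebraic and irrational.

\section{Elliptic divisibility sequences}

We now sort all EDS into four types. The results of this section are
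essentially due to Ward \cite{Ward}. We include proofs, since
Theorem~\ref{thm:A} has to cover every degenerate case. Two instances of
\eqref{eq:eds} are
\begin{align}
  W_{2n+1}W_1&=W_{n+2}W_n^3-W_{n-1}W_{n+1}^3&&(n\ge2),\label{eq:odd}\\
  W_{2n}W_2&=W_n(W_{n+2}W_{n-1}^2-W_{n-2}W_{n+1}^2)&&(n\ge3).\label{eq:even}
\end{align}

\begin{lemma}\label{lem:ward}
Let $\Wcal$ be an EDS and let $I$ be a prime ideal of $\ZZ$, possibly zero.
The following are equivalent:
\begin{parts}
\Part{(i)} $W_3,W_4\in I$.
\Part{(ii)} $W_n\in I$ for all $n\ge3$.
\Part{(iii)} $W_n\in I$ for all large $n$.
\end{parts}
\end{lemma}

\begin{proof}
If $W_1\in I$, then all three hold, so assume that $W_1\notin I$. Then (i)
implies (ii) by induction, using \eqref{eq:odd} for odd indices and
$W_n\mid W_{2n}$ for even ones. Clearly (ii) implies (iii). Assume (iii). If
(i) fails, there is a largest $m\ge3$ with $W_m\notin I$. Taking $n=2$ and
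$n=3$ in \eqref{eq:eds} gives $W_3W_1\in I$ and $W_4W_2\in I$. Since
$W_2\mid W_4$, we obtain (i) after all.
\end{proof}

\begin{proposition}\label{prop:types}
After multiplication by $-1$ if necessary, every EDS is of one of the
following types, and $W_1=1$ in the last three.
\begin{parts}
\Part{(0)} $W_n=0$ for all $n\ge3$.
\Part{(I)} For $d=2$ or $d=3$ we have $W_d=0$ and $c:=-W_{d-1}W_{d+1}\ne0$.
The terms whose index is divisible by $d$ vanish, and
\[
  W_{dk+i}=W_i\,b_i^{\,k}\,c^{k(k-1)/2}\qquad(0<i<d,\ k\ge0),
\]
where $b_1=W_{d+1}$ and, if $d=3$, $b_2=W_4W_2^2$.
\Part{(II)} There are $\alpha_1,\alpha_2$ with $\alpha_1+\alpha_2\in\QQ$ and
$x_0:=\alpha_1\alpha_2\in\ZZ\smallsetminus\{0\}$ such that
\[
  W_n=x_0^{n(n-1)/2}\cdot\frac{\alpha_1^n-\alpha_2^n}{\alpha_1-\alpha_2}.
\]
The fraction means $n\alpha_1^{n-1}$ if $\alpha_1=\alpha_2$.
\Part{(III)} $W_n=F_n(P)$ for an elliptic curve $E/\QQ$, given by some
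equation \eqref{eq:weier}, and a point $P\ne\Ocal$ in $E(\QQ)$.
\end{parts}
\end{proposition}

\begin{proof}
Taking $m=n=1$ in \eqref{eq:eds} gives $W_2W_0=0$, and then $n=1$ gives
$(W_1^2-1)W_{m+1}W_{m-1}=0$. If $W_1^2\ne1$, we get $W_3W_1=W_4W_2=0$, so
$W_3=W_4=0$ by divisibility. Whenever $W_3=W_4=0$, the sequence has type~(0)
by Lemma~\ref{lem:ward}. We may therefore assume that $W_1=1$ and
$(W_3,W_4)\ne(0,0)$.

Suppose that $W_2W_3=0$. Then $W_d=0$ and $W_{d-1}W_{d+1}\ne0$ for $d=2$ or
$d=3$. With $n=d$, the recursion reads $W_{m+d}W_{m-d}=cW_m^2$. This gives
the formula in~(I) with $b_i=W_{d+i}/W_i$, and \eqref{eq:odd} shows that
$W_5=W_4W_2^3$ when $d=3$.

Suppose that $W_2W_3\ne0$, and consider the point $Q=(0,0)$ on the cubic
\begin{equation}\label{eq:cubic}
  y^2+a_1xy+a_3y=x^3+a_2x^2,
\end{equation}
where
\[
  a_1=\frac{W_4+W_2^5}{W_2^2W_3},\qquad a_2=\frac{W_3}{W_2^2},\qquad a_3=W_2.
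\]
The values of $\psi_2,\psi_3,\psi_4$ at $Q$ are $a_3$, $a_2a_3^2$ and
$a_3^4(a_1a_2-a_3)$, and these equal $W_2,W_3,W_4$. The $\psi_n$ satisfy
\eqref{eq:odd} and \eqref{eq:even} on any Weierstrass cubic, so
$W_n=\psi_n(Q)$ for all $n\ge1$. If the cubic is nonsingular, we have
type~(III) with $P=-Q$.

If it is singular, a rational substitution $x\mapsto x+t_1$,
$y\mapsto y+t_2x+t_3$ brings it to the form $y^2=x^3+\delta x^2$ without
changing the $\psi_n$. Let $(x_0,y_0)$ be the new coordinates of $Q$. Then
$2y_0=W_2\ne0$, so $x_0\ne0$. Put
$\alpha_1,\alpha_2=y_0/x_0\pm\sqrt\delta$, so that $\alpha_1\alpha_2=x_0$. For
$n=2,3,4$ the expression in~(II) equals
\[
  2y_0,\qquad 3x_0^4+4\delta x_0^3,\qquad 4y_0x_0^5(x_0+2\delta),
\]
in agreement with $\psi_n(Q)$. That expression has the form
$w^{n^2-1}(a^n-a^{-n})/(a-a^{-1})$ with $w^2=x_0$ and $a=\alpha_1/w$, so it
satisfies \eqref{eq:eds}. Hence it equals $W_n$ for all $n\ge1$. Finally
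$x_0^4-W_2^2x_0+W_3=0$, so $x_0\in\ZZ$.
\end{proof}

\section{A proof of Silverman's conjecture}

On a curve with split multiplicative reduction, the Teichm\"uller component of
a point can have arbitrarily large order. The divisibility property of an EDS
rules this out in the case that matters, and that is why the exponent in
Theorem~\ref{thm:A} is uniform. From now on $K=\QQ_p$.

\begin{lemma}\label{lem:3p}
Let $W_n=F_n(P)$ be an EDS of type~{\upshape(III)} with $\lambda(P)=0$. Then
the Teichm\"uller component of $P$ has order $r\le3p$.
\end{lemma}

\begin{proof}
Let $E(\QQ_p)\supset E_0\supset E_1$ be the filtration defined by a minimal
equation \cite[VII.2]{AEC}. The group $E_1$ is pro-$p$, so $r$ divides the
order of $P$ modulo $E_1$. The orders of $E_0/E_1$ and $E(\QQ_p)/E_0$ are well
known \cite[IV.9]{ATAEC}. They give $r\le p+1+2\sqrt p$ for good reduction,
$r\le4$ for additive reduction, and $r\le2(p+1)$ for nonsplit multiplicative
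reduction. Each of these bounds is at most $3p$. For split multiplicative
reduction we get $r\le d(p-1)$, where $d$ is the order of $P$ modulo $E_0$. It
remains to prove that $d\le3$.

Let $\lhat$ be the N\'eron local height, and let $\Delta$ be the discriminant
of the equation that defines $F_n$. By \cite[Theorem~VI.1.1 and
Exercise~6.4]{ATAEC}, for $nP\ne\Ocal$ we have
\[
  v(W_n)=\lhat(nP)-\lhat(P)
  -(n^2-1)\bigl(\lhat(P)-\tfrac1{12}v(\Delta)\bigr).
\]
Let $n\to\infty$ through integers that tend to $1$ in $\ZZ_{p,M}$. Then
$W_n\to1$ by Theorem~\ref{thm:interp}, and $\lhat(nP)\to\lhat(P)$. So the
coefficient of $n^2-1$ is zero, and
\[
  v(W_n)=\lhat(nP)-\lhat(P)\qquad\text{whenever $nP\ne\Ocal$.}
\]

Write $E(\QQ_p)\cong\QQ_p^*/t^\ZZ$ by Tate's uniformization and put $h=v(t)$,
so that the valuation identifies $E(\QQ_p)/E_0$ with $\ZZ/h\ZZ$. If a point
corresponds to $u$ with $0<v(u)<h$, then its local height is
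$\frac h2B_2(v(u)/h)$, where $B_2(x)=x^2-x+\frac16$
\cite[Theorem~VI.4.2]{ATAEC}. Suppose that $d\ge4$, and choose $n\ge1$ so that
$nP$ has $v(u)=h/d$. Then
\[
  v(W_{2n})-v(W_n)=\frac h2\bigl(B_2(2/d)-B_2(1/d)\bigr)
  =\frac{h(3-d)}{2d^2}<0.
\]
This contradicts $W_n\mid W_{2n}$.
\end{proof}

\begin{theorem}\label{thm:eds}
Let $\Wcal$ be any EDS and let $p$ be any prime.
\begin{parts}
\Part{(a)} If $p\mid W_3$ and $p\mid W_4$, then $W_n\to0$ in $\ZZ_p$.
\Part{(b)} Otherwise there is an $M$ prime to $p$ such that $(W_n)_{n\ge1}$
extends to a continuous function $\ZZ_{p,M}\to\ZZ_p$. Its value at every
rational $\nu$ is algebraic over $\QQ$.
\Part{(c)} In both cases there is an integer $\rho\le3p$ prime to $p$ with the
following property. For $q=p^{(p-1)o_p(\rho)}$ and every $m\ge1$, the limit
$\lim_{k\to\infty}W_{mq^k}$ exists in $\ZZ_p$ and is algebraic over $\QQ$.
\end{parts}
\end{theorem}

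\begin{proof}
We will show that either $W_n\to0$, or else $W_1=\pm1$ and the conclusions of
(b) and~(c) hold. This suffices. Indeed, in the first case (c) is trivial. In
the second case, continuity at $1$ shows that $p\nmid W_n$ for infinitely many
$n$. So by Lemma~\ref{lem:ward}, the first case occurs exactly when $p$
divides $W_3$ and $W_4$.

We go through the types in Proposition~\ref{prop:types}. Type~(0) tends to
$0$.

\emph{Type}~(III). The $W_n$ are integers, so $\lambda(P)\le0$. If
$\lambda(P)<0$, then $W_n\to0$. If $\lambda(P)=0$, then (b) is
Theorem~\ref{thm:interp} with $K_0=\QQ$ and $\gamma=1$. Part~(c) with
$\rho=r$ follows from Theorem~\ref{thm:limit} and Lemma~\ref{lem:3p}.

For the two remaining types we will prove (b) with $M=(p-1)\rho$. This implies
(c). To see why, put $q_0=p^{o_p(\rho)}$. Then
\[
  q-1=(q_0-1)(1+q_0+\dots+q_0^{p-2})\equiv0\pmod{\rho(p-1)},
\]
so $mq^k\to m\eps$ in $\ZZ_{p,M}$. We use the following fact. Let $\alpha$ be
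an algebraic number that is a unit in a finite extension of $\QQ_p$, and
suppose that the order of its residue class divides $M'$, where $p\nmid M'$.
Then $\alpha^\nu$ is a continuous function of $\nu\in\ZZ_{p,M'}$. It is
algebraic for rational $\nu$, because $(\alpha^\nu)^b=\alpha^{b\nu}$.

\emph{Type}~(I). If $p\mid W_{d+1}$, then $p\mid c$ and $W_n\to0$. Otherwise
$c$ and the $b_i$ are in $\ZZ_p^*$, since $W_{d-1}\mid W_{d+1}$. Let $\rho\le6$
be the part of $2d$ prime to $p$. Each class $n\equiv i\pmod d$ is open and
closed in $\ZZ_{p,M}$. On it, $k=(n-i)/d$ and $k(k-1)/2$ define continuous maps
to $\ZZ_{p,p-1}$ that take rational elements to rational elements. So (b)
follows from the formula for $W_{dk+i}$.

\emph{Type}~(II). If $p\mid x_0$, then $v(W_n)\ge\frac12n(n-1)-O(n)$, so
$W_n\to0$. Otherwise $\alpha_1+\alpha_2=W_2/x_0$ lies in $\ZZ_p$. Hence
$\alpha_1$ and $\alpha_2$ are units in an extension of $\QQ_p$ of degree at
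most $2$, and their residue classes lie in $\FF_{p^2}^*$. Take $\rho=p+1$, so
that $M=p^2-1$. Then $n(n-1)/2$ defines a continuous map
$\ZZ_{p,M}\to\ZZ_{p,p-1}$ that preserves rationality, and (b) again follows
from the formula for $W_n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:C}]
The number $N_p$ is a multiple of the exponent in Theorem~\ref{thm:eds}(c),
which proves Theorem~\ref{thm:A}. The integers $n_k$ in Theorem~\ref{thm:C}
converge in $\ZZ_{p,M}$ to an element $\nu$ with $\nu_p=\beta$. So that theorem
follows from Theorem~\ref{thm:eds}(a),(b) and from Theorem~\ref{thm:trans} with
$\gamma=1$.
\end{proof}

\begin{example}\label{ex:37}
Let $W_n=\psi_n(0,0)$ on the curve $y^2+y=x^3-x$. This is the sequence
$1,1,-1,1,2,-1,-3,-5,\dots$, and $P=-(0,0)$. At $p=2$ the reduction is
supersingular and $r=5$. By Theorem~\ref{thm:B}, the power $q=2^N$ works if
and only if $4\mid N$. Thus $N_2=4$ is best possible.

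We can also compute $G_1=\lim W_{16^k}$. Since $4T=-T$, we have
$F_{16}(T)=F_4(-T)F_4(T)^{16}=-F_4(T)^{17}$. Since $F_5(T)=0$, we have
$F_4(T)=F_3(T)^3/F_2(T)^3$. The equation $G_1^{255}F_{16}(T)=1$ therefore
becomes $\bigl(G_1^5F_3(T)/F_2(T)\bigr)^{51}=-1$. Odd powers are injective on
$\QQ_2^*$, so $G_1$ is the unique element of $\QQ_2$ with
\[
  G_1^5=-\frac{2y+1}{3x^4-6x^2+3x-1},
\]
where $(x,y)\in E(\QQ_2)$ is the point of order $5$ that reduces to $(0,0)$.
\end{example}

\begin{example}
The limit can be nonzero even when $P$ reduces to the singular point. Take
$p=5$ and the EDS with $(W_1,W_2,W_3,W_4)=(1,1,5,1)$. After rescaling, the
cubic \eqref{eq:cubic} becomes $y^2+2xy+125y=x^3+125x^2$. This curve has split
multiplicative reduction at $5$, and $P$ reduces to the node. The recursion
gives $W_{m+3}W_{m-3}\equiv-W_m^2\pmod5$, so $W_n$ is a $5$-adic unit whenever
$3\nmid n$. Hence the algebraic number $\lim W_{q^k}$ of Theorem~\ref{thm:eds}
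is a $5$-adic unit.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ayad}
M. Ayad, P\'eriodicit\'e (mod $q$) des suites elliptiques et points
$S$-entiers sur les courbes elliptiques, \emph{Ann. Inst. Fourier}
\textbf{43} (1993), 585--618.

\bibitem{Breen}
L. Breen, \emph{Fonctions th\^eta et th\'eor\`eme du cube}, Lecture Notes in
Math. 980, Springer-Verlag, 1983.

\bibitem{CH}
J. Cheon, S. Hahn, Explicit valuations of division polynomials of an elliptic
curve, \emph{Manuscripta Math.} \textbf{97} (1998), 319--328.

\bibitem{dJM}
R. de Jong, J.S. M\"uller, Canonical heights and division polynomials,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{157} (2014), 357--373.

\bibitem{FP}
C. Fuchs, D.H. Pham, The $p$-adic analytic subgroup theorem revisited,
\emph{$p$-Adic Numbers Ultrametric Anal. Appl.} \textbf{7} (2015), 143--156
(arXiv:1502.00768).

\bibitem{GB1}
B. Gezer, O. Bizim, Sequences generated by elliptic curves,
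\emph{Acta Arith.} \textbf{188} (2019), 253--268.

\bibitem{GB2}
B. Gezer, O. Bizim, $p$-adic properties of translated division polynomials and
Somos sequences, preprint, 2026 (arXiv:2607.11261).

\bibitem{KK}
Y. Katagiri, S. Kobayashi, $p$-adic properties of division polynomials and
algebraic sigma functions, preprint, 2026 (arXiv:2609.07024).

\bibitem{Matev}
T. Matev, The $p$-adic analytic subgroup theorem and applications, preprint,
2010.

\bibitem{MT}
B. Mazur, J. Tate, The $p$-adic sigma function, \emph{Duke Math. J.}
\textbf{62} (1991), 663--688.

\bibitem{Mum}
D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Robert}
D. Robert, Fast pairings via biextensions and cubical arithmetic, Cryptology
ePrint Archive, 2024/517.

\bibitem{Serre}
J.-P. Serre, \emph{Algebraic groups and class fields}, GTM 117,
Springer-Verlag, 1988.

\bibitem{AEC}
J.H. Silverman, \emph{The arithmetic of elliptic curves}, GTM 106,
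Springer-Verlag, 1986.

\bibitem{ATAEC}
J.H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
GTM 151, Springer-Verlag, 1994.

\bibitem{Sil}
J.H. Silverman, $p$-adic properties of division polynomials and elliptic
divisibility sequences, \emph{Math. Ann.} \textbf{332} (2005), 443--471
(arXiv:math/0404412).

\bibitem{SilAdd}
J.H. Silverman, Addendum to \cite{Sil}, \emph{Math. Ann.} \textbf{332} (2005),
473--474.

\bibitem{Stange}
K.E. Stange, Integral points on elliptic curves and explicit valuations of
division polynomials, \emph{Canad. J. Math.} \textbf{68} (2016), 1120--1158.

\bibitem{Uchida}
Y. Uchida, Division polynomials and canonical local heights on hyperelliptic
Jacobians, \emph{Manuscripta Math.} \textbf{134} (2011), 273--308.

\bibitem{Ward}
M. Ward, Memoir on elliptic divisibility sequences, \emph{Amer. J. Math.}
\textbf{70} (1948), 31--74.

\end{thebibliography}
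\end{document}
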